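\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\mathop {\rm Re}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Operator radii and the exact distance from unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an invertible Hilbert space operator such that $A$ and $A^{-1}$ have numerical radius at most $r$. We compute the largest possible value $\psi$ of $\|A\|$, and with it the largest possible distance $\psi-1$ from $A$ to the unitary operators: $\psi+1/\psi=r+1/r+\sqrt{r^2-1}$. This replaces an estimate of Badea and Crouzeix by an equality. The same problem is solved for $n\times n$ matrices, for each $n$, and for all the operator radii $w_\rho$, including the range $\rho>2$ which they left open. The maximum is always attained by a weighted shift.
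\end{abstract}

\section{Introduction and statement of the results}

Let $A$ be a bounded invertible operator on a complex Hilbert space $H$, and let
\begin{equation*}
w(A)=\sup\{|\langle Ah,h\rangle|\,:\|h\|=1\}
\end{equation*}
be its numerical radius. By a theorem of Stampfli \cite{stampfli} (see also \cite{saus}), only unitary operators satisfy both $w(A)\leq1$ and $w(A^{-1})\leq1$. To measure the stability of this statement, Badea and Crouzeix \cite{bacr} introduced the function
\begin{equation*}
\psi(r)=\sup\{\|A\|\,: w(A)\leq r,\ w(A^{-1})\leq r\},\qquad r\geq1,
\end{equation*}
where the space $H$ is allowed to vary. The distance from $A$ to the unitary operators equals $\max(\|A\|-1,\,1-\|A^{-1}\|^{-1})$, see \cite{rogers}. The constraints are symmetric in $A$ and $A^{-1}$, so the supremum of this distance is exactly $\psi(r)-1$.

Besides the elementary bounds $r+\sqrt{r^2-1}\leq\psi(r)\leq2r$, it is shown in \cite{bacr} that
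\begin{equation*}
\psi(r)+\frac1{\psi(r)}\leq2r+2\sqrt{r^2-1}.
\end{equation*}
This gives $\psi(1{+}\varepsilon)\leq1+\sqrt[4]{8\varepsilon}+O(\varepsilon^{1/2})$, and a family of matrices of growing size constructed there shows that the exponent $1/4$ is the right one. We know of no later improvement. The same class of operators has since been studied in connection with $K$-spectral sets (see \cite{crou2} and its references), but there $K\geq2$, so that these results give nothing better than $\psi(r)\leq2r$.\medskip

Our first result is the value of $\psi$.

\begin{theorem}\label{thm:1}
For every $r\geq1$,
\begin{equation*}
\psi(r)+\frac1{\psi(r)}=r+\frac1r+\sqrt{r^2-1}.
\end{equation*}
The supremum is attained by a bilateral shift with weights $\dots,1,1,b,\psi(r),b,1,1,\dots$, for a suitable $b>0$.
\end{theorem}

\begin{corollary}\label{cor:1}
As $\varepsilon\to0$, we have $\psi(1{+}\varepsilon)=1+\sqrt[4]{2\varepsilon}+O(\varepsilon^{1/2})$.
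\end{corollary}

Our second result answers the same question in each dimension. Let $\psi(r,n)$ denote the supremum restricted to $H=\C^n$.

\begin{theorem}\label{thm:2}
For $n\geq2$ and $r=\cosh\alpha$, $\alpha\geq0$,
\begin{equation*}
\psi(r,n)+\frac1{\psi(r,n)}=2\cosh\alpha+\frac{\tanh\alpha\,\sinh((n{-}2)\alpha)}{1+\cosh((n{-}1)\alpha)}.
\end{equation*}
The supremum is attained by a cyclic weighted shift.
\end{theorem}

Thus, for $r>1$, the lower bound $r+\sqrt{r^2-1}$ is the exact answer for $n=2$, and for no larger $n$.\medskip

We now turn to the other operator radii. An operator $T$ belongs to the class $\mathcal C_\rho$ of Sz.-Nagy and Foia\c s \cite[Chapter I]{nafo} if, for some unitary operator $U$ on a larger space, $T^k$ is the compression of $\rho\,U^k$ for all $k\geq1$. The radius $w_\rho$ is the homogeneous gauge of this class: $w_\rho(A)\leq r$ means that $A/r\in\mathcal C_\rho$. One has $w_1=\|\cdot\|$ and $w_2=w$. Replacing $w$ by $w_\rho$ in the definitions above, we obtain the quantities $\psi_\rho(r,n)$ and $\psi_\rho(r)$. The latter will also be written $\psi_\rho(r,\infty)$. As before, $\psi_\rho(r,n)-1$ is the supremum of the distance to the unitary operators.

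For $\rho>1$ and $r\geq1$ we define $\alpha,\delta\geq0$ by
\begin{equation}\label{alpha}
\cosh\alpha=\frac{\rho r^2-\rho+2}{2r},\qquad \cosh\delta=\frac{\rho r^2+\rho-2}{2(\rho-1)r},
\end{equation}
and we set
\begin{equation*}
\beta_n=\frac{\cosh\frac12\big((n{-}2)\delta-\alpha\big)}{\cosh\frac12\big((n{-}2)\delta+\alpha\big)}\quad(2\leq n<\infty),\qquad\beta_\infty=e^{-\alpha}.
\end{equation*}
The equality $\psi_\rho(1)=1$ is proved by Ando and Li \cite{anli}; see also \cite{stampfli2}. In the present notation, the estimate of \cite[Theorem 1.4]{bacr} reads
\begin{equation}\label{old}
\psi_\rho(r)+\frac1{\psi_\rho(r)}\leq2e^{\alpha}\qquad(\rho\leq2).
\end{equation}
Its proof uses the triangle inequality for $w_\rho$, which fails for $\rho>2$, and this range was left open. The following theorem is our main result.

\begin{theorem}\label{thm:3}
Let $\rho>1$, $r\geq1$ and $2\leq n\leq\infty$. Then $\psi_\rho(r,n)$ is the solution $a\geq1$ of
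\begin{equation}\label{main}
a+\frac1a=2+\frac{r^2(\rho r-1)^2-\beta_n^2\,(r+\rho-2)^2}{r\,\big(\rho r^2+(\rho-2)\beta_n^2\big)}.
\end{equation}
The supremum is attained by a weighted shift, which is cyclic if $n<\infty$ and bilateral if $n=\infty$.
\end{theorem}

For $\rho=2$ we have $\delta=\alpha$, and the right-hand side of \eqref{main} is $2r+(1-\beta_n^2)/(2r)$. This gives the formulas of Theorems \ref{thm:1} and \ref{thm:2}. The omitted cases $n=1$ and $\rho=1$ are trivial, the answer being $r$. The range $0<\rho<1$ reduces to $1<\rho<2$ by the identity $\rho\,w_\rho=(2{-}\rho)\,w_{2-\rho}$ of Ando and Nishio \cite{anni}.

\begin{corollary}\label{cor:2}
Fix $\rho>1$. As $\varepsilon\to0$ we have, uniformly in $2\leq n\leq\infty$,
\begin{equation*}
\psi_\rho(1{+}\varepsilon,n)-1=\sqrt[4]{2(\rho{-}1)^3\varepsilon}\ \Big(\tanh\frac{n\sqrt\varepsilon}{\sqrt{2\rho-2}}\Big)^{1/2}\big(1+O(\varepsilon^{1/4})\big).
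\end{equation*}
\end{corollary}

In a fixed dimension the maximal distance is therefore equivalent to $\sqrt{n(\rho{-}1)\varepsilon}$. The exponent passes from $1/2$ to $1/4$ when $n$ is of order $\varepsilon^{-1/2}$. The corollary also shows that the inequality in \eqref{old}, which corresponds to the leading term $\sqrt[4]{8(\rho{-}1)\varepsilon}$, is false for $\rho>3$ and $r>1$ close to $1$.\medskip

When the dimension is unrestricted, we can even measure $A$ and $A^{-1}$ with different radii. Put
\begin{equation*}
f_{\rho,r}(t)=\frac{r\,(\rho r-t)}{r+(\rho-2)t}.
\end{equation*}

\begin{theorem}\label{thm:4}
Let $\rho,\sigma>1$ and $r,s>0$ with $rs\geq1$. Define $\tau\in(0,1]$ by
\begin{equation*}
\tau+\frac1\tau=\rho\sigma rs+\frac{(\rho-2)(\sigma-2)}{rs}-2(\rho-1)(\sigma-1).
\end{equation*}
Then the maximum of $\|A\|$ under the constraints $w_\rho(A)\leq r$ and $w_\sigma(A^{-1})\leq s$ is the largest solution $a\in(\frac1{\sigma s},\rho r)$ of the equation
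$f_{\rho,r}(a)\,f_{\sigma,s}(1/a)=\tau$.
\end{theorem}

The expression defining $\tau+1/\tau$ equals $2$ for $rs=1$ and increases with $rs$. For $rs<1$ no operator satisfies the constraints, because the radii dominate the spectral radius.\medskip

Section 2 translates the constraints into relations between four positive operators. The upper estimate is proved in Section 3 for an arbitrary space, and in Section 4 for $\C^n$. Section 5 contains the extremal shifts and completes the proofs.

Two ideas come from \cite{bacr}: to pair $A$ with $(A^*)^{-1}$, and to extract a fixed point inequality from the factorization of Ando \cite{ando} and Durszt \cite{durszt}. In \cite{bacr} this factorization is applied to the mean $\frac12(A+(A^*)^{-1})$. Here the two operators are factorized separately and the two factorizations are then compared, so that no convexity of $w_\rho$ is needed.

\section{Factorization of $A$ and of $(A^*)^{-1}$}

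Let $\rho,\sigma,r,s$ be as in Theorem \ref{thm:4}. We write $R=\rho r$, $S=\sigma s$, $f=f_{\rho,r}$, $g=f_{\sigma,s}$, and
\begin{equation}\label{FG}
F(t)=\frac1{f(t)}=\frac{(\rho-1)^2}{R-t}-\frac{\rho-2}r,\qquad
G(t)=g\Big(\frac1t\Big)=S-\frac{(\sigma-1)^2}{t+(\sigma-2)/s}.
\end{equation}
The function $F$ is positive, increasing and convex on $[0,R)$. On $(1/S,\infty)$ the last denominator is positive, and $G$ is positive, increasing and concave.

For $u,v\in(0,R)$, the relation $v=f(u)$ is equivalent to $(R/u-1)(R/v-1)=(\rho-1)^2$. Hence $f$ is a decreasing involution of $(0,R)$, with $f(r)=r$. Consider the set
\begin{align*}
\Gamma&=\{(u,v)\in(0,R)^2: v\leq f(u)\}\\
&=\{(u,v)\in(0,R)^2:(R/u-1)(R/v-1)\geq(\rho-1)^2\}.
\end{align*}
It is symmetric, and stable under decreasing a coordinate. It is also \emph{convex in the coordinates $(\log u,\log v)$}, because $\log(Re^{-\xi}-1)=\log(R-e^\xi)-\xi$ is a concave function of $\xi$. Taking the geometric mean of the points $(p,f(p))$ and $(f(q),q)$ of $\Gamma$, we obtain, for $p,q\in(0,R)$ and $a>0$,
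\begin{equation}\label{conv}
a^2\leq p\,f(q)\quad\Longrightarrow\quad a<R\ \text{ and }\ q\,f(p)\leq f(a)^2.
\end{equation}
The same statements hold for $g$ and $S$.\medskip

The next lemma is the Ando--Durszt factorization \cite{ando,durszt} for invertible operators. We include a proof of the form that we need. It rests on the criterion \cite[Theorem I.11.1]{nafo}: $w_\rho(T)\leq r$ if and only if
\begin{equation}\label{crit}
R+\tfrac{\rho-2}r\,|z|^2\,T^*T-(\rho-1)(zT+\bar zT^*)\geq0\qquad(|z|\leq1).
\end{equation}

\begin{lemma}\label{lem:fact}
An invertible operator $A$ satisfies $w_\rho(A)\leq r$ if and only if $X=A^*F(X)A$ for some self-adjoint operator $X$ with spectrum in $(0,R)$.
\end{lemma}

\begin{proof}
Suppose that $X$ exists, and let $B=zA$ with $|z|\leq1$. Then $X\geq B^*F(X)B$, so that by \eqref{FG}
\begin{equation*}
R+\tfrac{\rho-2}rB^*B\geq(R-X)+(\rho-1)^2B^*(R-X)^{-1}B\geq(\rho-1)(B+B^*).
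\end{equation*}
This is \eqref{crit} for $T=A$.

Conversely, let $w_\rho(A)\leq r$, and set $X_0=0$, $X_{k+1}=A^*F(X_k)A$. We claim that $0\leq X_k\leq R-\gamma$ for some $\gamma>0$ independent of $k$. Assume this for the indices smaller than $k$, so that $X_k\geq0$ is well defined. The operator $T(h_0,\dots,h_{k+1})=(Ah_1,\dots,Ah_{k+1},0)$ is the tensor product of $A$ with a contraction. Taking the tensor product of the two dilations shows that $w_\rho(T)\leq r$, and \eqref{crit} with $z=1$ gives
\begin{equation*}
R\sum_{j=0}^{k+1}\|h_j\|^2+\sum_{j=1}^{k+1}\Big(\tfrac{\rho-2}r\|Ah_j\|^2-2(\rho-1)\Re\langle Ah_j,h_{j-1}\rangle\Big)\geq0.
\end{equation*}
We substitute $h_j=(\rho-1)(R-X_j)^{-1}Ah_{j+1}$ successively for $j=0,\dots,k-1$. What remains is
\begin{equation*}
\langle(R-X_k)h_k,h_k\rangle\geq2(\rho-1)\Re\langle Ah_{k+1},h_k\rangle-R\|h_{k+1}\|^2-\tfrac{\rho-2}r\|Ah_{k+1}\|^2.
\end{equation*}
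The choice $h_{k+1}=\eta A^{-1}h_k$, with $\eta>0$ small and independent of $k$, proves the claim. Since $F$ is operator monotone, the sequence $(X_k)$ increases to a strong limit $X$, and $A^*A/R=X_1\leq X\leq R-\gamma$. The operators $(R-X_k)^{-1}$ converge strongly to $(R-X)^{-1}$, whence $X=A^*F(X)A$.
\end{proof}

Assume now that $w_\rho(A)\leq r$ and $w_\sigma(A^{-1})\leq s$. Let $X$ be given by the lemma. Applied to $(A^*)^{-1}$, the lemma also gives an operator $D$ with spectrum in $(0,S)$ such that $D^{-1}=A^*g(D)A$. With $Y=D^{-1}$, we have four positive invertible operators related by
\begin{equation}\label{four}
Z=F(X),\qquad W=G(Y),\qquad X=A^*ZA,\qquad Y=A^*WA.
\end{equation}
As $f$ and $g$ are involutions, we also have
\begin{equation}\label{dual}
X^{-1}=F(Z^{-1}),\quad Y^{-1}=G(W^{-1}),\quad Z^{-1}=AX^{-1}A^*,\quad W^{-1}=AY^{-1}A^*.
\end{equation}
Thus \eqref{four} is preserved when $(A,X,Y,Z,W)$ is replaced by $(A^*,Z^{-1},W^{-1},X^{-1},Y^{-1})$.

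By \eqref{four}, the pencils $X-tY$ and $Z-tW$ are congruent. They can be compared in a second way, which does not involve $A$. For $0<t<RS$, let
\begin{equation*}
\varphi(t)=\min_{t/S<c<R}\frac{F(c)}{G(c/t)}=\min\Big\{\frac1{f(c)g(d)}\,: 0<c<R,\ 0<d<S,\ cd=t\Big\}.
\end{equation*}
The minimum exists, since the quotient tends to infinity at both ends of the interval.

\begin{lemma}\label{lem:key}
For each $t\in(0,RS)$ there is a number $\kappa>0$ such that
\begin{equation*}
Z-\varphi(t)\,W\geq\kappa\,(X-tY).
\end{equation*}
\end{lemma}

\begin{proof}
At a point $c$ where the minimum is attained, we have
\begin{equation}\label{tang}
F(c)=\varphi(t)\,G(c/t),\qquad t\,F'(c)=\varphi(t)\,G'(c/t).
\end{equation}
The convexity of $F$ and the concavity of $G$ give, through the functional calculus,
\begin{equation*}
Z\geq F(c)+F'(c)(X-c),\qquad W\leq G(c/t)+G'(c/t)(Y-c/t).
\end{equation*}
Subtracting $\varphi(t)$ times the second inequality from the first, we get the result with $\kappa=F'(c)$.
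\end{proof}

\section{Proof of the upper estimate in Theorem \ref{thm:4}}

We begin by locating the fixed points of $\varphi$.

\begin{lemma}\label{lem:tau}
If $\varphi(t)\leq t$, then $t\geq\tau$. Moreover, there exist $c\in(0,R)$ and $d\in(0,S)$ such that $cd=\tau$ and $f(c)g(d)=1/\tau$.
\end{lemma}

\begin{proof}
Let $\varphi(t)\leq t$, and let $c$ be as in \eqref{tang}. The inequality $F(c)\leq t\,G(c/t)$ reads
\begin{equation*}
\frac{(\rho-1)^2}{R-c}+\frac{(\sigma-1)^2t^2}{c+t(\sigma-2)/s}\leq St+\frac{\rho-2}r.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
\big(\rho-1+(\sigma-1)t\big)^2\leq\Big(R+\frac{\sigma-2}s\,t\Big)\Big(St+\frac{\rho-2}r\Big).
\end{equation*}
After expansion this becomes $t+1/t\leq\tau+1/\tau$, whence $t\geq\tau$.

If $\varphi(t)=t$, then \eqref{tang} gives $F'(c)=G'(c/t)$, which is the case of equality in the Cauchy--Schwarz inequality. So a fixed point of $\varphi$ equals $\tau$ or $1/\tau$. Such a point exists. Indeed, $\log f(e^\xi)$ and $\log g(e^\xi)$ are concave, so that $\log\varphi(e^\xi)$ is convex and $\varphi$ is continuous; furthermore $\varphi>1/(RS)$, and $\varphi(rs)\leq1/(f(r)g(s))=1/(rs)\leq rs$. We thus obtain $c$ and $d$ such that $cd\in\{\tau,1/\tau\}$ and $f(c)g(d)=1/(cd)$. If $cd=1/\tau$, we replace $(c,d)$ by $(f(c),g(d))$.
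\end{proof}

Let $t$ be the largest number such that $X\geq tY$. Then $0<t<RS$, and by congruence $t$ is also the largest number such that $Z\geq tW$. Lemma \ref{lem:key} gives $Z\geq\varphi(t)W$. Hence $\varphi(t)\leq t$, and $t\geq\tau$. The same argument applied to \eqref{dual} gives $Z^{-1}\geq\tau W^{-1}$. Therefore
\begin{equation}\label{order}
X\geq\tau Y,\qquad W\geq\tau Z.
\end{equation}

Let $x$ be any unit vector, and write $Ax=ay$ with $a>0$ and $\|y\|=1$. Set
\begin{equation*}
p=\langle Xx,x\rangle,\qquad p'=\langle Xy,y\rangle,\qquad 1/q=\langle Yx,x\rangle,\qquad 1/q'=\langle Yy,y\rangle.
\end{equation*}
From \eqref{four} and Jensen's inequality we get
\begin{equation*}
p=a^2\langle Zy,y\rangle\geq a^2/f(p'),\qquad 1/q=a^2\langle Wy,y\rangle\leq a^2g(q').
\end{equation*}
That is, $a^2\leq pf(p')$ and $a^{-2}\leq q\,g(q')$. By \eqref{conv}, we have $1/S<a<R$ and
\begin{equation*}
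p'f(p)\leq f(a)^2,\qquad q'g(q)\leq g(1/a)^2.
\end{equation*}
On the other hand, \eqref{order} gives $p'q'\geq\tau$ and
$g(q)\geq\langle Wx,x\rangle\geq\tau\langle Zx,x\rangle\geq\tau/f(p)$. Multiplying these inequalities, we conclude that
\begin{equation}\label{upper}
f(a)\,g(1/a)\geq\tau.
\end{equation}
The left-hand side tends to $0$ at both ends of $(1/S,R)$, and it is at least $rs\geq\tau$ for $a=r$. So there is a largest $a$ satisfying \eqref{upper}, and equality holds there. This number bounds $\|Ax\|$ for every unit vector $x$, which is the upper estimate in Theorem \ref{thm:4}.

\section{Proof of the upper estimate in Theorem \ref{thm:3}}

In this section $\sigma=\rho$ and $s=r\geq1$, so that $g=f$ and $\tau=e^{-2\alpha}=\beta_\infty^2$. For $1/R<a<R$ we have
\begin{equation*}
f(a)f(1/a)=\frac{r^2\,\big(R^2+1-R\,(a+1/a)\big)}{r^2+(\rho-2)^2+r(\rho-2)(a+1/a)},
\end{equation*}
with a positive denominator. Hence the inequality
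\begin{equation}\label{goal}
f(a)f(1/a)\geq\beta_n^2
\end{equation}
says that $a+1/a$ is at most the right-hand side of \eqref{main}, and equality in \eqref{goal} is equivalent to \eqref{main}. Since $f(1)\geq f(r)=r\geq\beta_n$ and $f(R)=0$, equation \eqref{main} has a solution in $[1,R)$.

We must therefore prove \eqref{goal} for $a=\|A\|$. For $n=\infty$ this follows from Section 3. So does the case $r=1$, in which $\beta_n=1$ for all $n$. From now on we assume that $r>1$ and $H=\C^n$, and we put $m=n-2$.

\subsection{The map $F$ as a translation}

The convexity of $\Gamma$ gives $f(c)f(d)\leq f(\sqrt{cd})^2$, so that $\varphi(t^2)=F(t)^2$ for $0<t<R$. We also have
\begin{equation*}
F(t)-t=\frac{t^2-2t\cosh\alpha+1}{R-t}.
\end{equation*}
The numerator is negative at $t=r$, because $F(r)=1/r$, and it equals $(\rho-1)^2$ at $t=R$. Thus the fixed points $e^{\pm\alpha}$ of $F$ lie in $(0,R)$, and in this interval $F(t)<t$ holds exactly when $e^{-\alpha}<t<e^{\alpha}$. We parametrize these values of $t$ by the increasing function
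\begin{equation*}
\theta(\xi)=\frac{\cosh(\xi+\alpha/2)}{\cosh(\xi-\alpha/2)}=\frac{1+\tanh\frac\alpha2\tanh\xi}{1-\tanh\frac\alpha2\tanh\xi},\qquad\xi\in\R.
\end{equation*}
Note that $\theta(-\xi)=1/\theta(\xi)$ and $\beta_n=\theta(-m\delta/2)$. By \eqref{alpha},
\begin{equation*}
\tanh^2\frac\alpha2=\frac{(r-1)(\rho r+\rho-2)}{(r+1)(\rho r-\rho+2)},\qquad
\tanh^2\frac\delta2=\frac{(r-1)(\rho r-\rho+2)}{(r+1)(\rho r+\rho-2)},
\end{equation*}
whence $\theta(\pm\delta/2)=r^{\pm1}$. It follows that
\begin{equation}\label{transl}
F(\theta(\xi))=\theta(\xi-\delta).
\end{equation}
Indeed, both sides are M\"obius functions of $e^{2\xi}$, and they agree for $\xi=\pm\infty$ and for $\xi=\delta/2$.

\subsection{An estimate in codimension two}

Let $a=\|A\|$, and choose unit vectors $x,y$ with $A^*y=ax$. Then $A$ maps $x^\perp$ onto $y^\perp$. Let $\cN$ be a two-dimensional subspace containing $x$ and $y$, and let $\cM=\cN^\perp$. The compression of an operator $T$ to a subspace $\mathcal L$ is denoted by $T_{\mathcal L}$.

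\begin{lemma}\label{lem:det}
We have $\displaystyle\ \frac{\det Z_{\cM}}{\det X_{\cM}}\cdot\frac{\det Y_{\cM}}{\det W_{\cM}}\geq\beta_n^4$.
\end{lemma}

\begin{proof}
For $n=2$ both sides equal $1$, so let $m\geq1$. By the eigenvalues of $(X,Y)$ on $\mathcal L$ we mean the roots $t$ of $\det(X_{\mathcal L}-tY_{\mathcal L})$. They are given by the min-max principle for the quotient $\langle Xh,h\rangle/\langle Yh,h\rangle$, $h\in\mathcal L$.

By \eqref{four}, the eigenvalues of $(X,Y)$ on $x^\perp$ are the same as those of $(Z,W)$ on $y^\perp$. We denote their square roots by $\lambda_1\leq\dots\leq\lambda_{m+1}$. Let $\mu_1\leq\dots\leq\mu_m$ and $\nu_1\leq\dots\leq\nu_m$ be the square roots of the eigenvalues on $\cM$ of $(X,Y)$ and of $(Z,W)$ respectively. We have to show that $\prod_j\mu_j/\nu_j\leq\beta_n^{-2}$.

Since $\cM$ is a hyperplane of $x^\perp$ and also of $y^\perp$, Cauchy's interlacing theorem puts both $\mu_j$ and $\nu_j$ in $[\lambda_j,\lambda_{j+1}]$. Let $J=\{j:\nu_j<\mu_j\}$. The intervals $(\nu_j,\mu_j)$, $j\in J$, are therefore pairwise disjoint.

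Next, $\mu_j<R$, and the form $X-\mu_j^2Y$ is nonnegative on a subspace of $\cM$ of codimension $j-1$. By Lemma \ref{lem:key}, so is the form $Z-F(\mu_j)^2W$. The min-max principle then gives
\begin{equation*}
\nu_j\geq F(\mu_j).
\end{equation*}
For $j\in J$ we deduce that $F(\mu_j)<\mu_j$. Hence $\mu_j=\theta(\xi_j)$ for some $\xi_j\in\R$, and $\nu_j\geq\theta(\xi_j-\delta)$ by \eqref{transl}. So the union of our intervals is the image under $\theta$ of a set $E\subset\R$ of measure at most $m\delta$. The function
\begin{equation*}
\frac{\theta'(\xi)}{\theta(\xi)}=\frac{2\sinh\alpha}{\cosh2\xi+\cosh\alpha}
\end{equation*}
is a positive decreasing function of $|\xi|$. Consequently
\begin{equation*}
\sum_{j=1}^m\log\frac{\mu_j}{\nu_j}\leq\sum_{j\in J}\log\frac{\mu_j}{\nu_j}=\int_E\frac{\theta'}{\theta}\,d\xi\leq\int_{-m\delta/2}^{m\delta/2}\frac{\theta'}{\theta}\,d\xi=-2\log\beta_n,
\end{equation*}
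as required.
\end{proof}

\subsection{An estimate in dimension two}

By Jacobi's formula, $\det T_{\cM}=\det T\cdot\det(T^{-1})_{\cN}$ for every invertible $T$. Moreover, $\det X/\det Z=\det Y/\det W=|\det A|^2$. Lemma \ref{lem:det} thus takes the form
\begin{equation}\label{two}
\frac{\det(Z^{-1})_{\cN}}{\det(X^{-1})_{\cN}}\cdot\frac{\det(Y^{-1})_{\cN}}{\det(W^{-1})_{\cN}}\geq\beta_n^4.
\end{equation}
Each factor is bounded from above by the following lemma.

\begin{lemma}\label{lem:two}
Let $P$ be self-adjoint with spectrum in $(0,R)$. Suppose that $\langle Ph,h\rangle=t^2\langle F(P)h',h'\rangle$ for some $t>0$ and some unit vectors $h,h'\in\cN$. Then $t<R$ and
\begin{equation*}
\frac{\det P_{\cN}}{\det\,(F(P))_{\cN}}\leq t^2f(t)^2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $p_1\geq p_2$ and $q_1\geq q_2$ be the eigenvalues of $P_{\cN}$ and of $(F(P))_{\cN}$. For a unit vector $e\in\cN$, Jensen's inequality gives $\langle F(P)e,e\rangle\geq F(\langle Pe,e\rangle)$. Taking the maximum and the minimum over $e$, we get $q_1\geq F(p_1)$ and $q_2\geq F(p_2)$.

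Put $u=\sqrt{p_1/q_2}$ and $v=\sqrt{p_2/q_1}$. The quotient of the determinants is $u^2v^2$, and the hypothesis implies $v\leq t\leq u$. As $u^2\leq p_1f(p_2)$, it follows from \eqref{conv} that $u<R$ and $v^2\leq p_2f(p_1)\leq f(u)^2$. Thus $(u,v)$ belongs to $\Gamma$, and by symmetry so does $(v,u)$. In logarithmic coordinates, the point $(t,uv/t)$ lies on the segment joining these two points. It therefore belongs to $\Gamma$, which means that $t<R$ and $uv\leq tf(t)$.
\end{proof}

From \eqref{dual} and $A^*y=ax$ we obtain
\begin{equation*}
\langle Z^{-1}y,y\rangle=a^2\langle X^{-1}x,x\rangle,\qquad\langle Y^{-1}x,x\rangle=a^{-2}\langle W^{-1}y,y\rangle.
\end{equation*}
Furthermore $X^{-1}=F(Z^{-1})$ and, since $g=f$, also $W^{-1}=F(Y^{-1})$. We apply Lemma \ref{lem:two} with $(P,t)=(Z^{-1},a)$ and with $(P,t)=(Y^{-1},1/a)$. Then \eqref{two} yields
\begin{equation*}
\beta_n^4\leq a^2f(a)^2\cdot a^{-2}f(1/a)^2,
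\end{equation*}
which is \eqref{goal}.

\section{The estimates are optimal (End of the proofs)}

Let $I=\Z$ or $I=\Z/n\Z$, and let $(e_j)$ be the canonical basis of $\ell^2(I)$. Suppose that the numbers $c_j\in(0,R)$ and $d_j\in(0,S)$ take finitely many values and satisfy
\begin{equation}\label{chain}
c_j\,d_j\,f(c_{j+1})\,g(d_{j+1})=1\qquad(j\in I).
\end{equation}
Define the weighted shift $Ae_j=a_je_{j+1}$, with $a_j=\sqrt{c_jf(c_{j+1})}$. It is invertible, and $X={\rm diag}(c_j)$ satisfies $X=A^*F(X)A$. Hence $w_\rho(A)\leq r$ by Lemma \ref{lem:fact}. The operator $(A^*)^{-1}$ is the shift with weights $1/a_j=\sqrt{d_j\,g(d_{j+1})}$, so that $w_\sigma(A^{-1})\leq s$ for the same reason. In both constructions below we take
\begin{equation}\label{start}
(c_0,d_0)=(a,1/a),\qquad(c_1,d_1)=\big(f(a),g(1/a)\big),
\end{equation}
where $a$ is the claimed maximum. Then \eqref{chain} holds for $j=0$, and $\|A\|\geq a_0=a$.

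\subsection{The bilateral shift}

Let $I=\Z$, let $a$ be as in Theorem \ref{thm:4}, and let $c,d$ be given by Lemma \ref{lem:tau}. We complete \eqref{start} by
\begin{equation*}
(c_j,d_j)=\big(f(c),g(d)\big)\quad\text{for }j\leq-1,\qquad(c_j,d_j)=(c,d)\quad\text{for }j\geq2.
\end{equation*}
For $j\geq1$ we have $c_jd_j=\tau$ and $f(c_{j+1})g(d_{j+1})=1/\tau$. For $j\leq-1$ these two values are exchanged. Thus \eqref{chain} holds. This proves Theorem \ref{thm:4}, and with it the case $n=\infty$ of Theorem \ref{thm:3}.

When $g=f$ we may take $c=d=e^{-\alpha}$. Then $a_{\pm1}=\sqrt{e^\alpha f(a)}$ and $a_j=1$ for $|j|\geq2$, which completes the proof of Theorem \ref{thm:1}.

\subsection{The cyclic shift}

Let $I=\Z/n\Z$ and $g=f$. For $r=1$ the unweighted shift is extremal, so let $r>1$. Let $a\in[1,R)$ be the solution of \eqref{main}, so that $f(a)f(1/a)=\beta_n^2$. Put
\begin{equation*}
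t_j=\theta\big((j-\tfrac n2)\delta\big),\qquad1\leq j\leq n-1.
\end{equation*}
Then $t_1=\beta_n$ and $t_{n-1}=1/\beta_n$, and \eqref{transl} gives $f(t_{j+1})=1/t_j$ for $1\leq j\leq n-2$. We complete \eqref{start} by $c_j=d_j=t_j$ for $2\leq j\leq n-1$. For all $1\leq j\leq n-1$ we then have
\begin{equation*}
c_jd_j=t_j^2,\qquad f(c_{j+1})f(d_{j+1})=t_j^{-2},
\end{equation*}
the indices being read modulo $n$. Thus \eqref{chain} holds, and Theorems \ref{thm:3} and \ref{thm:2} are proved. For $n\geq3$ the weights are $a,b,1,\dots,1,b$, with $b=\sqrt{f(a)/\beta_n}$ and $n-3$ weights equal to $1$. For $n=2$ they are $e^\alpha$ and $e^{-\alpha}$.

\subsection{Proof of Corollaries \ref{cor:1} and \ref{cor:2}}

Let $r=1+\varepsilon$ and $a=\psi_\rho(r,n)$. All the error terms below are uniform in $2\leq n\leq\infty$. By \eqref{alpha},
\begin{equation*}
\alpha=\sqrt{2(\rho-1)\varepsilon}\,\big(1+O(\varepsilon)\big),\qquad\delta=\sqrt{2\varepsilon/(\rho-1)}\,\big(1+O(\varepsilon)\big).
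\end{equation*}
From \eqref{transl} with $\xi=0$ we get $\theta(\delta)=f(1)=r(\rho r-1)/(r+\rho-2)$. With $m=n-2$, equation \eqref{main} can therefore be written
\begin{equation*}
\frac{(a-1)^2}a=\frac{(r+\rho-2)^2}{r\,\big(\rho r^2+(\rho-2)\beta_n^2\big)}\,\Big(\theta(\delta)^2-\theta(-m\delta/2)^2\Big).
\end{equation*}
Since $e^{-\alpha}\leq\beta_n\leq1$, the first factor is $\frac12(\rho-1)(1+O(\varepsilon^{1/2}))$. The derivative of $u\mapsto(1+u)^2/(1-u)^2$ is $4+O(\alpha)$ for $|u|\leq\tanh\frac\alpha2$. Hence the second factor equals
\begin{equation*}
2\alpha\Big(\tanh\delta+\tanh\frac{m\delta}2\Big)\big(1+O(\varepsilon^{1/2})\big)=2\alpha\,\tanh\frac{n\delta}2\,\big(1+O(\varepsilon^{1/2})\big),
\end{equation*}
by the addition formula for $\tanh$. In particular $a=1+O(\varepsilon^{1/4})$, and so
\begin{equation*}
(a-1)^2=(\rho-1)\,\alpha\,\tanh\frac{n\delta}2\,\big(1+O(\varepsilon^{1/4})\big).
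\end{equation*}
For $c,\xi>0$, the quotient $\tanh(c\xi)/\tanh\xi$ lies between $1$ and $c$. We may therefore replace $\alpha$ and $\delta$ by their leading terms, which gives Corollary \ref{cor:2}. Corollary \ref{cor:1} is the case $\rho=2$, $n=\infty$.

\end{document}
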